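\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PB}{\mathit{PB}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title[Finiteness and goodness of graphic arrangement groups]
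{Chordal graphs, finiteness properties, and the profinite completion of graphic arrangement groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\Gamma$ be the fundamental group of the complement of the hyperplane arrangement of a finite graph $\Gamma$. We determine the graphs for which $P_\Gamma$ has a finite classifying space, those for which it is of type $\FP_\infty$, and those for which it is good in the sense of Serre. The three classes coincide: they consist of the graphs that become chordal when each vertex is split according to the components of its link. We also prove that if a shortest chordless cycle of length at least four has length $h$, then $P_\Gamma$ is of type $\tF_{h-1}$ and has the cohomology of its profinite completion in degrees less than $h$. For graphic toric arrangements both bounds are exact, whatever the graph.
\end{abstract}

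\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite simple graph $\Gamma$ with vertex set $V$ determines an arrangement of hyperplanes in $\bC^V$, with complement
$$
\Conf_\Gamma(\bC)=\{z\in\bC^V \mid z_u\neq z_v \text{ for every edge } uv\}.
$$
The fundamental group $P_\Gamma$ of this variety is the \emph{graphic arrangement group} of $\Gamma$. For a complete graph it is a pure braid group. More generally, if $\Gamma$ is chordal, the arrangement is of fiber type and $P_\Gamma$ is an iterated semidirect product of finitely generated free groups \cite{Stanley,Terao,FR}. Such a group has a finite classifying space, and it is \emph{good} in the sense of Serre \cite{Serre}: its cohomology with finite coefficients is that of its profinite completion.

For other graphs the picture is mixed. A cycle of length at least four gives a free abelian group. The cone on such a cycle gives a group with infinitely generated homology, of the kind discovered by Stallings and Bieri \cite{Stallings,Bieri}. Finiteness properties of arrangement groups of this kind were studied by Cohen, Falk and Randell \cite{CFR}, and by Cohen and Falk \cite{CF} for graphs with no complete subgraph on four vertices. For these graphs $P_\Gamma$ embeds in a product of free groups, and methods going back to Bestvina and Brady \cite{BB} are available.

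Recently Koberda and Suciu \cite{KS} proved, for every graph, that $P_\Gamma$ is the group of compatible families of pure braids on the cliques of $\Gamma$ (see \cite{CP} for earlier work on chordal graphs). In particular $P_\Gamma$ is residually finite and of finite cohomological dimension. This description does not by itself decide which of these groups are of finite type, since fiber products over non-abelian groups need not inherit finiteness properties. Nor does it decide which of them are good, the graphic case of a question on arrangement groups recorded in \cite[Question 4.2]{Suciu}.

In this paper we solve both classification problems, with no restriction on the cliques of $\Gamma$.

\subsection{The normalization of a graph}

The \emph{link} of a vertex is the subgraph induced on its neighbors. Let $\Gamma^\nu$ be the graph obtained by replacing each vertex $v$ with one copy for each connected component of its link, an edge $vw$ being attached to the copy corresponding to the component of $w$. We call $\Gamma^\nu$ the \emph{normalization} of $\Gamma$. It has the same group as $\Gamma$, and our main result says that this is the only way in which a non-chordal graph can have a group of finite type.

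\begin{theorem*}[see Theorem \ref{thm:main}]
For a finite simple graph $\Gamma$ the following are equivalent:
\begin{itemize}
\item $\Gamma^\nu$ is chordal;
\item $P_\Gamma$ is isomorphic to the group of a fiber-type arrangement;
\item $P_\Gamma$ has a finite classifying space;
\item $P_\Gamma$ is of type $\FP_\infty$;
\item $P_\Gamma$ is good.
\end{itemize}
If they fail, then $P_\Gamma$ has an infinite-dimensional homology group over every field.
\end{theorem*}

To produce infinite-dimensional homology we delete vertices and cut the graph open along edges until it becomes chordal. The last cut exhibits an infinite cyclic cover, to which an Euler characteristic argument applies.

\subsection{Holes and the range of finiteness}

A \emph{hole} is an induced cycle of length at least four. Let $h(\Gamma)$ be the least length of a hole, and $h(\Gamma)=\infty$ if $\Gamma$ is chordal. We call a group $G$ \emph{$n$-good} if the map $H^q(\widehat G,M)\to H^q(G,M)$ is bijective for all $q\le n$ and all finite $G$-modules $M$.

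\begin{theorem*}[see Theorem \ref{thm:holes}]
The group $P_\Gamma$ is of type $\tF_n$ and $n$-good for every $n<h(\Gamma)$. If some hole of length $h=h(\Gamma)$ lies in the link of a vertex, then $P_\Gamma$ is neither of type $\FP_h$ nor $h$-good.
\end{theorem*}

As a consequence we obtain the exact finiteness length, and the exact range of goodness, for the group of every graphic toric arrangement (Corollary \ref{cor:toric}).

The proof glues $P_\Gamma$ from the groups of smaller graphs. The algebraic input is a result on split fiber products, Proposition \ref{prop:join}. It belongs to the circle of the 1-2-3 theorem of Baumslag, Bridson, Miller and Short \cite{BBMS}, and of Kuckuck's work \cite{Kuckuck} on its higher-dimensional version, which includes the split case. In those statements a fiber product gains one degree of finiteness over one of the two kernels. Our induction loses two degrees at each step. We show that two degrees are gained when the other kernel is finitely generated, and that the same holds for goodness.

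\subsection*{Description of content}

Section \ref{sec:fiber} contains the result on fiber products and makes no reference to graphs. In Section \ref{sec:ears} we introduce relative versions of $P_\Gamma$ and of $h(\Gamma)$, and carry out the induction. Section \ref{sec:cut} deals with the cutting operations and the resulting homology. The classification is proved in Section \ref{sec:main}, and the statements on the range of finiteness in Section \ref{sec:length}.

Appendix \ref{app} collects the facts that we use about finiteness properties, good groups and graphic arrangement groups. It includes a short proof of the theorem of Koberda and Suciu.

\subsection*{Notations and conventions}

Graphs are finite and simple. For $U\subseteq V$ we write $\Gamma[U]$ for the induced subgraph and $P_U$ for its group. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. The symbol $\lk(v)$ denotes both the set of neighbors of $v$ and the subgraph that they induce, and the link of an edge $vw$ is $\lk(v)\cap\lk(w)$. The number of triangles of $\Gamma$ is $t(\Gamma)$.

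Tensor products are over $\bZ$, and a $G$-module is a left $\bZ G$-module. A \emph{null system} is a directed system of modules with zero colimit. We will often use that a homomorphism from a finitely generated module to a member of a null system becomes zero further along the system.

\section{Split fiber products}\label{sec:fiber}

In this section we prove the gluing result for finiteness and goodness. It is convenient to treat the two properties together.

\begin{definition}
For $n\geq 0$ let $\cC_n$ be the class of groups that are of type $\tF_n$ and $n$-good.
\end{definition}

Thus $\cC_0$ contains all groups and $\cC_1$ consists of the finitely generated ones. A finitely generated free group lies in every $\cC_n$. For a prime $p$ put
$$
\cH^q(G)=\varinjlim_{H} H^q(H;\bF_p),
$$
where $H$ runs over the subgroups of finite index in $G$. The group $G$ is $n$-good if and only if $\cH^q(G)=0$ for $1\le q\le n$ and all $p$ (see \ref{app:good}).

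The following lemma is standard, cf.\ \cite[I, \S2.6]{Serre}.

\begin{lemma}\label{lem:ext}
If $N$ and $Q$ lie in $\cC_n$, then so does any semidirect product $N\rtimes Q$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Type $\tF_n$ is closed under extensions. The subgroups $N'\rtimes Q'$, with $N'$ characteristic of finite index in $N$ and $Q'$ of finite index in $Q$, are cofinal among the subgroups of finite index. For $1\le j\le n$ the group $H^j(N';\bF_p)$ is finite, so its restriction to some smaller such $N''$ is zero. Hence the rows $1\le j\le n$ vanish in the colimit of the Hochschild--Serre spectral sequences $H^i(Q';H^j(N';\bF_p))$. The row $j=0$ is $\cH^*(Q)$.
\end{proof}

We next prove two lemmas on modules. Suppose that $Q$ acts on a group $N$, and let $s\in Q$. An additive map $\phi$ between $N$-modules is \textbf{$s$-semilinear} if $\phi(xm)=(sxs^{-1})\phi(m)$ for all $x\in N$. When $Q$ is finitely generated we fix a finite generating set $S=S^{-1}$.

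\begin{lemma}\label{lem:generation}
Let $k\geq1$, let $Q$ be of type $\tF_{k+1}$, and let $M$ be a $\bZ$-free $(N\rtimes Q)$-module of type $\FP_k$. Let $(F_*,\partial)$ be a free resolution of $M$ over $N$ with $F_0,\dots,F_{k-1}$ finitely generated, and put $R=\partial F_k$. For $s\in S$ let $f_s\colon F_*\to F_*$ be an $s$-semilinear chain map lifting the action of $s$ on $M$.

Then there is a finite set $X\subseteq R$ such that the only $N$-submodule of $R$ which contains $X$ and is stable under all the $f_s$ is $R$ itself.
\end{lemma}

\begin{proof}
For a finite set $X\subseteq R$ let $R_X$ be the smallest stable submodule containing $X$. The quotients $L_X=R/R_X$ form a null system, and we must show that one of them is zero.

Since $Q$ is finitely presented, it is presented as a monoid on $S$ by finitely many relations $\rho=1$. For each of them the corresponding composite $f_\rho$ of the maps $f_s$ is $N$-linear and lifts the identity of $M$. So $f_\rho-\id=\partial \eta_\rho+\eta_\rho\partial$ for some homotopy $\eta_\rho$, and
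$$
(f_\rho-\id)(R)\subseteq \partial \eta_\rho(F_{k-1}).
$$
The right side is a finitely generated submodule of $R$. Therefore, for all sufficiently large $X$, the maps $f_s$ make $L_X$ into an $(N\rtimes Q)$-module. We consider only such $X$.

The surjection $c_X\colon F_k\to R\to L_X$ is a cocycle satisfying $c_Xf_s=sc_X$, so its class lies in $\Ext^k_N(M,L_X)^Q$. Consider the colimit over $X$ of the spectral sequences
$$
H^i\bigl(Q;\Ext^j_N(M,L_X)\bigr)\Longrightarrow \Ext^{i+j}_{N\rtimes Q}(M,L_X).
$$
For $j<k$ the modules $\Ext^j_N(M,L_X)$ form a null system. By Theorem \ref{thm:BE} the terms with $j<k$ and $i\le k+1$ therefore vanish in the colimit. These include the targets of all differentials leaving the position $(0,k)$, so the map
$$
\varinjlim_X \Ext^k_{N\rtimes Q}(M,L_X)\longrightarrow \varinjlim_X \bigl(\Ext^k_N(M,L_X)^Q\bigr)
$$
is surjective. Its source is zero, again by Theorem \ref{thm:BE}. Thus for large $X$ we have $c_X=b\circ\partial$ for some $b\colon F_{k-1}\to L_X$. As $F_{k-1}$ is finitely generated, $b$ vanishes after enlarging $X$. Then $c_X=0$, which means that $L_X=0$.
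\end{proof}

For the rest of this section $Q$ acts on two groups $N_1$ and $N_2$, and
$$
G_i=N_i\rtimes Q,\qquad G=(N_1\times N_2)\rtimes Q=G_1\times_QG_2 .
$$
Each $G_i$ is both a subgroup and a quotient of $G$.

\begin{lemma}\label{lem:tensor}
Let $k\ge1$, let $Q$ be of type $\tF_{k+1}$, and let $M_i$ be a $\bZ$-free $G_i$-module of type $\FP_k$, for $i=1,2$. Suppose that $M_1$ is finitely generated over $N_1$ and that $M_2$ is of type $\FP_{k-1}$ over $N_2$. Then $M_1\otimes M_2$ is of type $\FP_k$ over $G$.
\end{lemma}

\begin{proof}
Fix a null system $(L_\lambda)$ of $G$-modules. For a $G_1$-module $Y$ write
$$
E^i(Y)=\varinjlim_\lambda\Ext^i_G(Y\otimes M_2,L_\lambda).
$$
Short exact sequences in $Y$ give long exact sequences, because $M_2$ is $\bZ$-free. By Theorem \ref{thm:BE} we have to prove that $E^i(M_1)=0$ for $i\le k$.

\textbf{Step 1} (reduction to $N_2$). Since $G_1=G/N_2$, the module $\bZ G_1\otimes M_2$ is induced from the $N_2$-module $M_2$. Hence
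$$
E^i(\bZ G_1)=\varinjlim_\lambda \Ext^i_{N_2}(M_2,L_\lambda),
$$
and this is zero for $i<k$. By dimension shifting, $E^i(Y)=0$ for $i<k$ whenever $Y$ is of type $\FP_{k-1}$. This applies to $M_1$, and to the kernel of a surjection $(\bZ G_1)^r\to M_1$. It follows that $E^i(M_1)=0$ for $i<k$, and that $E^k(M_1)$ injects into $E^k(\bZ G_1)^r$.

Let $\xi\in\Ext^k_G(M_1\otimes M_2,L_\lambda)$. For $m\in M_1$ let $\xi_m\in \Ext^k_{N_2}(M_2,L_\lambda)$ be its pullback along the $N_2$-linear map $y\mapsto m\otimes y$. It suffices to show that all the $\xi_m$ vanish after increasing $\lambda$.

\textbf{Step 2} (an equivariant cocycle). Choose $F_*$, $R$, $f_s$ and $X$ as in Lemma \ref{lem:generation} for the $G_2$-module $M_2$. Choose a surjection $\epsilon\colon D\to M_1$ from a free $N_1$-module with a finite basis $(d_i)$, and $s$-semilinear maps $g_s\colon D\to D$ with $\epsilon g_s=s\epsilon$. Then $D\otimes F_*$ is a free resolution of $D\otimes M_2$ over $N_1\times N_2$, finitely generated in degrees less than $k$.

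Restrict $\xi$ to $N_1\times N_2$, pull it back along $\epsilon\otimes\id$, and represent the result by a cocycle $c\colon D\otimes F_k\to L_\lambda$. For $d\in D$ the cocycle $c(d\otimes -)$ represents $\xi_{\epsilon(d)}$.

The restriction of $\xi$ is $Q$-invariant, so $s^{-1}\circ c\circ(g_s\otimes f_s)$ is cohomologous to $c$. The difference is the coboundary of a map defined on the finitely generated module $D\otimes F_{k-1}$. After increasing $\lambda$ we therefore have
\begin{equation}\label{eq:equivariant}
c\circ(g_s\otimes f_s)=s\circ c\qquad\text{for all } s\in S.
\end{equation}

Let $J\subseteq D$ be the submodule generated by the finitely many elements $d_i-g_sg_{s^{-1}}d_i$. Since $g_s(D)$ is a submodule, we have $D=g_s(D)+J$ for every $s$. Each of these generators $j$ lies in the kernel of $\epsilon$, so $c(j\otimes-)$ is the coboundary of a map defined on $F_{k-1}$. Increasing $\lambda$ again, and using the $N_1$-linearity of $c$, we get
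\begin{equation}\label{eq:J}
c(J\otimes F_k)=0 .
\end{equation}

\textbf{Step 3} (vanishing). Being a cocycle, $c$ factors through $D\otimes R$. Consider the $N_2$-submodule
$$
R'=\{y\in R\mid c(D\otimes y)=0\}.
$$
After increasing $\lambda$ a last time, it contains the finite set $X$. If $y\in R'$, then $c$ vanishes on $g_s(D)\otimes f_sy$ by \eqref{eq:equivariant}, and on $J\otimes f_sy$ by \eqref{eq:J}. Hence $f_sy\in R'$. By the choice of $X$ we conclude that $R'=R$. So $c=0$, and every $\xi_m$ is zero.
\end{proof}

\begin{proposition}\label{prop:join}
Let $n\geq2$. Suppose that $G_1$ and $G_2$ lie in $\cC_n$, that $N_1$ is finitely generated, and that $N_2$ lies in $\cC_{n-2}$. Then $G$ lies in $\cC_n$.
\end{proposition}

\begin{proof}
The group $Q$ is a retract of $G_1$, so it is of type $\tF_n$.

\textbf{Step 1} (finite presentation). The group $G$ is obtained from the finitely presented group $G_1*_QG_2$ by making $N_1$ commute with $N_2$. Since $G_2$ is finitely generated, $N_2$ is generated by the $Q$-conjugates of a finite set $Y$. Since $Q$ normalizes $N_1$, it is enough to make $Y$ commute with a finite generating set of $N_1$. So $G$ is finitely presented.

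\textbf{Step 2} (type $\FP_n$). We may assume $n\geq3$. Let $M_i$ be the kernel of the augmentation $\bZ[G_i/Q]\to\bZ$. It is a $\bZ$-free $G_i$-module of type $\FP_{n-1}$, and as an $N_i$-module it is the augmentation ideal of $N_i$. In particular $M_1$ is finitely generated over $N_1$, and $M_2$ is of type $\FP_{n-3}$ over $N_2$. By Lemma \ref{lem:tensor}, $M_1\otimes M_2$ is of type $\FP_{n-2}$ over $G$.

The cellular chains of the complete bipartite graph on the sets $G/G_2=N_1$ and $G/G_1=N_2$ give an exact sequence of $G$-modules
$$
0\to M_1\otimes M_2\to\bZ[G/Q]\to\bZ[G/G_1]\oplus\bZ[G/G_2]\to\bZ\to0 .
$$
The three permutation modules in the middle are of type $\FP_n$. So the image of $\bZ[G/Q]$ is of type $\FP_{n-1}$, and $\bZ$ is of type $\FP_n$.

\textbf{Step 3} (goodness). All coefficients in this step are $\bF_p$. Consider subgroups $N_i'\le N_i$ and $Q'\le Q$ of finite index, with $N_i'$ invariant under $Q$. The groups $H=(N_1'\times N_2')\rtimes Q'$ are cofinal among the subgroups of finite index in $G$, and likewise the groups $H_i=N_i'\rtimes Q'$ in $G_i$.

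Take for $BH$ the Borel construction of the action of $Q'$ on $BN_1'\times BN_2'$. The Borel construction on $BN_1'\vee BN_2'$ is a subspace $W=BH_1\cup_{BQ'}BH_2$, and there is a natural spectral sequence
$$
H^i\bigl(Q';\widetilde H^j(BN_1'\wedge BN_2')\bigr)\Longrightarrow H^{i+j}(BH,W).
$$
The coefficient module is dual to the sum of the groups $H_a(N_1')\otimes H_b(N_2')$ with $a,b\ge1$ and $a+b=j$. If $j\le n$, each summand has $a=1$ or $b\le n-2$.

By the hypotheses on $N_1$ and $N_2$, there are characteristic subgroups $N_i''\le N_i'$ of finite index such that the maps $H_1(N_1'')\to H_1(N_1')$ and $H_b(N_2'')\to H_b(N_2')$, for $1\le b\le n-2$, are zero. (If $n=2$, take $N_2''=N_2'$.) So the rows $j\le n$ vanish in the colimit, and $\varinjlim H^q(BH,W)=0$ for $q\le n$.

For $1\le q\le n$ it follows that $\cH^q(G)$ injects into $\varinjlim H^q(W)$. Since $BQ'$ is a retract of $BH_1$, the Mayer--Vietoris sequence shows that this colimit injects into $\cH^q(G_1)\oplus\cH^q(G_2)=0$.
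\end{proof}

\section{Relative groups and ears}\label{sec:ears}

We now fix a graph $\Gamma$ with vertex set $V$. To apply Proposition \ref{prop:join} inductively we need to control the kernels of the deletion maps $d_A\colon P_U\to P_A$, which are recalled in \ref{app:graphic}.

\subsection{The relative groups}

\begin{definition}
For $A\subseteq U\subseteq V$ let $K(U,A)$ be the kernel of $d_A\colon P_U\to P_A$. A \textbf{separation} of $U$ is a decomposition $U=U_1\cup U_2$ with no edge between $U_1\setminus U_2$ and $U_2\setminus U_1$.
\end{definition}

\begin{lemma}\label{lem:relative}
Let $A\subseteq U\subseteq V$.
\begin{itemize}
\item[i)] If $A\subseteq B\subseteq U$, then $K(U,A)=K(U,B)\rtimes K(B,A)$.
\item[ii)] The group $K(U,A)$ is finitely generated.
\item[iii)] If $U=U_1\cup U_2$ is a separation and $B=U_1\cap U_2$, then
$$
K(U,A)\cong K(U_1,A\cap U_1)\times_{K(B,A\cap B)}K(U_2,A\cap U_2),
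$$
and both maps to $K(B,A\cap B)$ are split surjections.
\item[iv)] If $v\in U$ and $\lk(v)\cap U$ is a clique with $k$ vertices, then $K(U,U\setminus\{v\})$ is free of rank $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from the section $P_B\to P_U$ of $d_B$. It reduces ii) to the case $A=U\setminus\{v\}$. There $K(U,A)$ consists of the elements $g\,r_A(g)^{-1}$, so it is the image of the corresponding kernel in the pure braid group, which is finitely generated.

In iii), each clique in $U$ lies in $U_1$ or in $U_2$. By Theorem \ref{thm:limit} we get $P_U=P_{U_1}\times_{P_B}P_{U_2}$, and similarly for $P_A$. Now take kernels. By \eqref{eq:retractions} the section $P_B\to P_{U_i}$ carries $K(B,A\cap B)$ into $K(U_i,A\cap U_i)$.

For iv), apply iii) with $U_1=\{v\}\cup(\lk(v)\cap U)$ and $U_2=A=U\setminus\{v\}$. This identifies the group with the kernel of the deletion of one strand from a pure braid group on $k+1$ strands.
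\end{proof}

\subsection{Ears}

The relative substitute for a hole is the following.

\begin{definition}
An \textbf{ear} of the pair $(U,A)$ is either
\begin{itemize}
\item a path in $\Gamma[U]$ whose ends are distinct non-adjacent vertices of $A$, and whose other vertices lie outside $A$ (an \emph{open} ear), or
\item a hole of $\Gamma[U]$ that meets $A$ in a clique (a \emph{closed} ear).
\end{itemize}
The \textbf{length} of an ear is the number of its edges that are not contained in $A$. We write $h(U,A)$ for the least length of an ear, or $\infty$ if there is none.
\end{definition}

Note that $h(V,\emptyset)=h(\Gamma)$, and that
\begin{equation}\label{eq:monotone}
h(U',A\cap U')\geq h(U,A)\qquad\text{for } U'\subseteq U .
\end{equation}

\begin{remark}\label{rmk:hole}
If $\Gamma[U]$ has a hole with $l$ edges that is not contained in $A$, then $h(U,A)\le l$. Indeed, either the hole meets $A$ in a clique, or any maximal run of its vertices outside $A$ is the interior of an open ear.
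\end{remark}

\begin{lemma}\label{lem:ears}
Let $v\in U\setminus A$ have the largest number of neighbors in $A$ among the vertices of $U\setminus A$.
\begin{itemize}
\item[i)] Suppose that $a\in A$ is not adjacent to $v$, and is joined to $v$ by a path with $l$ edges whose other vertices lie in $U\setminus A$. Then $h(U,A)\le l+1$.
\item[ii)] If $B=A\cup(\lk(v)\cap U)$, then $h(U\setminus\{v\},B)\geq h(U,A)-2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Shortening the path, we may assume that it is an induced path $a=p_0,p_1,\dots,p_l=v$. The vertex $a$ is adjacent to $p_1$ and not to $v$. By the choice of $v$, some $a'\in A$ is adjacent to $v$ and not to $p_1$. If $a'$ is not adjacent to $a$, then $p_0,\dots,p_l,a'$ is an open ear of length $l+1$. Otherwise let $j\geq2$ be the least positive index with $p_j$ adjacent to $a'$. Then $a',p_0,\dots,p_j$ is a hole meeting $A$ in an edge, that is, a closed ear of length $j+1\le l+1$.

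ii) Take an ear of $(U\setminus\{v\},B)$ of length $l$. We show that $h(U,A)\le l+2$.

A closed ear has at most $l+1$ edges and is not contained in $A$, so Remark \ref{rmk:hole} applies. Suppose then that the ear is open. We may assume that it is an induced path. None of its interior vertices is adjacent to $v$. If both ends lie in $A$, it is an ear of $(U,A)$. If both ends are adjacent to $v$, it forms with $v$ a hole with $l+2$ edges, and Remark \ref{rmk:hole} applies. In the remaining case one end lies in $A\setminus\lk(v)$ and the other in $\lk(v)\setminus A$. Extend the path to $v$ and apply i).
\end{proof}

\begin{proposition}\label{prop:lower}
The group $K(U,A)$ lies in $\cC_n$ for every $n<h(U,A)$.
\end{proposition}

\begin{proof}
We use induction on $|U|$, and for fixed $|U|$ on $|U\setminus A|$. By Lemma \ref{lem:relative} ii) we may assume that $n\geq 2$, and also that $U\ne A$. Choose $v$ as in Lemma \ref{lem:ears}.

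\textbf{Case 1}: some other vertex of $U\setminus A$ is not adjacent to $v$. Put
$$
B=A\cup(\lk(v)\cap U),\qquad U_1=B\cup\{v\},\qquad U_2=U\setminus\{v\}.
$$
This is a separation of $U$ into proper subsets, with intersection $B$. By Lemma \ref{lem:relative},
$$
K(U,A)=\bigl(K(U_1,B)\times K(U_2,B)\bigr)\rtimes K(B,A).
$$
The groups $K(U_i,A)$ lie in $\cC_n$ by \eqref{eq:monotone} and induction. The group $K(U_1,B)$ is finitely generated, and $K(U_2,B)$ lies in $\cC_{n-2}$ by Lemma \ref{lem:ears} ii) and induction. Proposition \ref{prop:join} gives the result.

\textbf{Case 2}: $n=2$ and some $a\in A$ is not adjacent to $v$. Use the separation $U_1=U\setminus\{a\}$, $U_2=U\setminus\{v\}$. The two factors of the split fiber product in Lemma \ref{lem:relative} iii) lie in $\cC_2$, by \eqref{eq:monotone} and induction. The kernel belonging to the first factor is $K(U_1,U_1\setminus\{v\})$, which is finitely generated. For $n=2$ Proposition \ref{prop:join} asks nothing of the second kernel, so it applies.

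\textbf{Case 3}: neither of the above holds. Put $A'=A\cup\{v\}$. Since $h(U,A)>2$, the neighbors of $v$ in $A$ form a clique, so $K(A',A)$ is free of finite rank. By Lemmas \ref{lem:relative} i) and \ref{lem:ext}, and by induction, it suffices to show that $h(U,A')\geq h(U,A)$.

An ear of $(U,A')$ that avoids $v$ is an ear of $(U,A)$ of the same length, so it is enough to exclude ears through $v$. A hole through $v$ contains another vertex not adjacent to $v$. As we are not in Case 1, this vertex lies in $A$, so the hole does not meet $A'$ in a clique.

An open ear through $v$ has $v$ as one end, and some $a\in A$ not adjacent to $v$ as the other. As we are not in Case 2, this forces $n\geq3$. The vertex following $a$ on the ear lies in $U\setminus A'$, so it is adjacent to $v$. Lemma \ref{lem:ears} i) now gives $h(U,A)\le3\le n$, a contradiction.
\end{proof}

\section{Cutting graphs open}\label{sec:cut}

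This section provides the obstructions to finiteness. Homology is taken with coefficients in an arbitrary fixed field $\Bbbk$.

By a \emph{map of graphs} $\Delta\to\Gamma$ we mean a map on vertices that carries edges to edges. It is injective on each clique. We always order the vertices of $\Delta$ so that the map is weakly increasing. The pure braid group of a clique is then identified with that of its image, compatibly with deletion of strands.

\subsection{Cutting along vertices}

\begin{definition}
The \textbf{normalization} $\Gamma^\nu$ has as vertices the pairs $(v,C)$, where $v\in V$ and $C$ is a connected component of $\lk(v)$. Two vertices $(v,C)$ and $(w,C')$ are adjacent if $w\in C$ and $v\in C'$. A graph is \textbf{normal} if the link of each vertex is connected or empty.
\end{definition}

The normalization of a normal graph is obtained by discarding its isolated vertices.

\begin{lemma}\label{lem:normalization}
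The graph $\Gamma^\nu$ is normal, $t(\Gamma^\nu)=t(\Gamma)$, and $P_{\Gamma^\nu}\cong P_\Gamma$.
\end{lemma}

\begin{proof}
If $\sigma$ is a clique with at least two vertices and $v\in\sigma$, then $\sigma\setminus\{v\}$ lies in exactly one component of $\lk(v)$. So the map $\Gamma^\nu\to\Gamma$ induces an isomorphism between the posets of cliques with at least two vertices. In particular it identifies the link of $(v,C)$ with $C$. Smaller cliques have trivial braid groups, so the last claim follows from Theorem \ref{thm:limit}.
\end{proof}

\subsection{Cutting along an edge}

For an edge $e$ of a graph $\Delta$ let $\omega_e\colon P_\Delta\to P_e=\bZ$ be the deletion map. It takes the value $1$ on the standard generator belonging to $e$, and $0$ on the others. In particular $\omega_e-\omega_{e'}$ is surjective when $e\ne e'$.

\begin{definition}
A \textbf{cut} of $\Gamma$ is a map of graphs $\Delta\to\Gamma$ under which one edge of $\Gamma$ has exactly two lifts $e$ and $e'$, while every other clique with at least two vertices has exactly one lift to a clique of $\Delta$.
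\end{definition}

For a cut, a compatible family of braids on the cliques of $\Gamma$ is the same as a compatible family on the cliques of $\Delta$ whose values on $e$ and $e'$ agree. Theorem \ref{thm:limit} therefore gives an exact sequence
\begin{equation}\label{eq:cut}
1\longrightarrow P_\Gamma\longrightarrow P_\Delta\xrightarrow{\ \omega_e-\omega_{e'}\ }\bZ\longrightarrow1 .
\end{equation}

The next lemma rests on a classical observation about infinite cyclic covers, cf.\ \cite{Milnor}.

\begin{lemma}\label{lem:euler}
Let $\Delta$ be a normal chordal graph, and let $e\neq e'$ be edges in the same connected component. Then the kernel of $\omega_e-\omega_{e'}$ has infinite-dimensional homology in some degree $d\le t(\Delta)$.
\end{lemma}

\begin{proof}
The other components contribute a direct factor, so we may assume that $\Delta$ is connected. Being normal, it has no cut vertex.

By Dirac's theorem \cite{Dirac} we can list the vertices as $v_1,\dots,v_m$ so that the earlier neighbors of each $v_j$ form a clique, say of size $k_j$. Removing a vertex whose neighbors form a clique neither disconnects a graph nor creates a cut vertex, since a path through it can be shortened to avoid it. So each initial segment of the list induces a connected graph without cut vertices. Hence $k_2=1$, and $k_j\geq2$ for $j\geq3$. In particular $m-2\le t(\Delta)$.

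By Lemma \ref{lem:relative}, the kernel $G$ of $\omega_{v_1v_2}$ is an iterated semidirect product of free groups of ranks $k_3,\dots,k_m$. So it has a finite classifying space, its cohomological dimension is at most $m-2$, and
$$
\chi(G)=\prod_{j=3}^m(1-k_j)\neq0 .
$$
The image $z\in P_\Delta$ of the full twist is central, and has winding number $1$ on every edge. Thus $P_\Delta=G\times\langle z\rangle$, and the kernel of $\omega_e-\omega_{e'}$ is $G_0\times\langle z\rangle$ for a normal subgroup $G_0\le G$ with $G/G_0=\bZ$.

The groups $H_d(G_0)=H_d(G;\Bbbk[x^{\pm1}])$ are finitely generated $\Bbbk[x^{\pm1}]$-modules, and the alternating sum of their ranks is $\chi(G)$. One of them, with $d\le m-2$, has positive rank, and so is infinite-dimensional over $\Bbbk$.
\end{proof}

The first application is the known case of wheels, cf.\ \cite{Bieri,CFR,CF}.

\begin{corollary}\label{cor:wheel}
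If the link of some vertex of $\Gamma$ contains a hole of length $h$, then $H_d(P_\Gamma)$ is infinite-dimensional for some $d\le h$.
\end{corollary}

\begin{proof}
The group of an induced subgraph is a retract, so we may assume that $\Gamma$ is the cone on a cycle of length $h$. The cone on a path with $h$ edges is a cut of $\Gamma$. It is connected, normal and chordal, and has $h$ triangles. Apply \eqref{eq:cut} and Lemma \ref{lem:euler}.
\end{proof}

When no link contains a hole, cuts are constructed as follows.

\begin{lemma}\label{lem:cutexists}
Let $\Gamma$ be a normal graph in which the link of every vertex is chordal. If the link of an edge $vw$ has more than one connected component, then $\Gamma$ has a cut $\Delta$ that is normal.
\end{lemma}

\begin{proof}
Write $\lk(v)\cap\lk(w)=X\sqcup Y$, with $X$ and $Y$ non-empty and no edge between them. In the connected graph $\lk(v)$ the set of neighbors of $w$ is $X\cup Y$, so every component of $\lk(v)\setminus\{w\}$ meets $X$ or $Y$. No component meets both: a shortest path from $X$ to $Y$ inside it would form with $w$ a hole of $\lk(v)$.

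Let $X_v$ and $Y_v$ be the unions of the components that meet $X$ and $Y$ respectively. Define $X_w$ and $Y_w$ in the same way from $\lk(w)\setminus\{v\}$. Let $\Delta$ be obtained from $\Gamma[V\setminus\{v,w\}]$ by adding two disjoint edges $v'w'$ and $v''w''$, and joining $v'$, $w'$, $v''$, $w''$ to all vertices of $X_v$, $X_w$, $Y_v$, $Y_w$ respectively.

If a clique with at least two vertices contains $v$ and not $w$, its other vertices lie either all in $X_v$ or all in $Y_v$. The same holds with $v$ and $w$ exchanged. If a clique properly contains $\{v,w\}$, its other vertices lie either all in $X$ or all in $Y$. In each case the clique has exactly one lift, so the evident map $\Delta\to\Gamma$ is a cut.

The link of $v'$ is isomorphic to $\Gamma[X_v\cup\{w\}]$, which is connected, and similarly for the other three new vertices. The edges and triangles through any other vertex lift uniquely, so its link is unchanged up to isomorphism. Hence $\Delta$ is normal.
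\end{proof}

\begin{proposition}\label{prop:upper}
If $\Gamma$ is normal and not chordal, then $H_d(P_\Gamma)$ is infinite-dimensional for some $d\le t(\Gamma)$.
\end{proposition}

\begin{proof}
Components with at most two vertices contain no hole and contribute direct factors, so we always discard them. By normality, every vertex and every edge then lies in a triangle. In particular there are at most $3t(\Gamma)$ edges. We use induction on $t(\Gamma)$, and for fixed $t(\Gamma)$ descending induction on the number of edges.

If the link of a vertex contains a hole, Corollary \ref{cor:wheel} applies. So assume that all these links are chordal.

For a vertex $v$ let $\Gamma_v=\Gamma[V\setminus\{v\}]$. The normal graph $\Gamma_v^\nu$ has fewer triangles than $\Gamma$, and by Lemma \ref{lem:normalization} its group is a retract of $P_\Gamma$. If it is not chordal we are done by induction. So assume that $\Gamma_v^\nu$ is chordal for every $v$.

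We claim that the link of some edge is disconnected. Suppose not. For an edge $uv$, the neighbors of $v$ in the connected graph $\lk(u)$ then induce a connected graph, so $\lk(u)\setminus\{v\}$ is connected. Thus every $\Gamma_v$ is normal, and hence chordal. A hole of $\Gamma$ must then contain all the vertices, so $\Gamma$ is a cycle of length at least four. Such a cycle is not normal, which proves the claim.

By Lemma \ref{lem:cutexists} there is a normal cut $\Delta\to\Gamma$. It has the same number of triangles as $\Gamma$ and one more edge, and all its vertices and edges lie in triangles.

If $\Delta$ is not chordal, then by induction $H_d(P_\Delta)$ is infinite-dimensional for some $d\le t(\Gamma)$. The exact sequence
$$
H_d(P_\Gamma)\to H_d(P_\Delta)\to H_{d-1}(P_\Gamma)
$$
associated with \eqref{eq:cut} gives the result.

If $\Delta$ is chordal, then the edges $v'w'$ and $v''w''$ lie in the same component. Otherwise $\Gamma$ would be obtained by gluing two chordal graphs along an edge, and would itself be chordal. The result now follows from \eqref{eq:cut} and Lemma \ref{lem:euler}.
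\end{proof}

\section{The classification}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a finite simple graph $\Gamma$ the following are equivalent:
\begin{itemize}
\item[i)] $\Gamma^\nu$ is chordal.
\item[ii)] $P_\Gamma$ is isomorphic to the group of a fiber-type arrangement.
\item[iii)] $P_\Gamma$ has a finite classifying space.
\item[iv)] $P_\Gamma$ is of type $\FP_\infty$.
\item[v)] $P_\Gamma$ is good.
\item[vi)] For some field $\Bbbk$, the space $H_d(P_\Gamma;\Bbbk)$ is finite-dimensional for all $d\le t(\Gamma)$.
\end{itemize}
\end{theorem}

\begin{proof}
The arrangement of a chordal graph is of fiber type \cite{Stanley,Terao}, so i) implies ii) by Lemma \ref{lem:normalization}. The group of a fiber-type arrangement is an iterated semidirect product of finitely generated free groups \cite{FR}. Hence ii) implies iii), and by Lemma \ref{lem:ext} it implies v). It is clear that iii) implies iv) and that iv) implies vi). By Lemma \ref{lem:countable}, v) implies vi) with $\Bbbk=\bF_p$. Finally vi) implies i), by Lemma \ref{lem:normalization} and Proposition \ref{prop:upper} applied to $\Gamma^\nu$.
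\end{proof}

\begin{example}\label{ex:power}
Let $n\geq 3k+1$ with $k\ge1$, and let $\Gamma$ be the graph on $\bZ/n$ in which two residues are adjacent when their cyclic distance is at most $k$. Its links are interval graphs, so they contain no holes. For $k=1$ the normalization is a disjoint union of edges, and $P_\Gamma=\bZ^n$. For $k\geq2$ the links are connected and $\Gamma^\nu=\Gamma$. No link is a clique, so by Dirac's theorem $\Gamma$ is not chordal. Thus $P_\Gamma$ is neither of type $\FP_\infty$ nor good, although $\Gamma$ has no induced wheel. Here all maximal cliques have $k+1$ vertices.
\end{example}

\section{The finiteness length}\label{sec:length}

We finish by combining the two halves of the argument to locate the first degree in which finiteness and goodness fail.

\begin{theorem}\label{thm:holes}
Let $\Gamma$ be a finite simple graph.
\begin{itemize}
\item[i)] For every $n<h(\Gamma)$ the group $P_\Gamma$ is of type $\tF_n$ and $n$-good.
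\item[ii)] Suppose that some hole of length $h=h(\Gamma)$ lies in the link of a vertex. Then $H_h(P_\Gamma;\Bbbk)$ is infinite-dimensional for every field $\Bbbk$, and $P_\Gamma$ is neither of type $\FP_h$ nor $h$-good.
\end{itemize}
\end{theorem}

\begin{proof}
Part i) is Proposition \ref{prop:lower} for the pair $(V,\emptyset)$. In ii), Corollary \ref{cor:wheel} gives infinite-dimensional homology in some degree $d\le h$, and $d=h$ by i). This rules out type $\FP_h$, and by Lemma \ref{lem:countable} it rules out $h$-goodness.
\end{proof}

For a finite set $Z\subset\bC$ let $\Conf_\Gamma(\bC\setminus Z)$ be the set of points of $\Conf_\Gamma(\bC)$ with no coordinate in $Z$. For $Z=\{0\}$ this is the complement of the graphic toric arrangement of $\Gamma$ in $(\bC^\times)^V$.

\begin{corollary}\label{cor:toric}
Let $\Gamma$ be any finite simple graph, let $Z\subset \bC$ be finite and non-empty, and put $G=\pi_1(\Conf_\Gamma(\bC\setminus Z))$. For every integer $n\geq0$ the following are equivalent:
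\begin{itemize}
\item[i)] $n<h(\Gamma)$.
\item[ii)] $G$ is of type $\tF_n$.
\item[iii)] $G$ is of type $\FP_n$.
\item[iv)] $G$ is $n$-good.
\end{itemize}
\end{corollary}

\begin{proof}
Enlarge $\Gamma$ to a graph $\Gamma'$ on $U=V\sqcup Z$ by joining each element of $Z$ to all other vertices. The projection of $\Conf_{\Gamma'}(\bC)$ to the coordinates indexed by $Z$ is a fiber bundle with fiber $\Conf_\Gamma(\bC\setminus Z)$. Its base is an ordinary configuration space of the plane, which is aspherical. So $G=K(U,Z)$.

The pair $(U,Z)$ has no open ears, and its closed ears are the holes of $\Gamma$. Hence $h(U,Z)=h(\Gamma)$, and i) implies the other conditions by Proposition \ref{prop:lower}.

Conversely, suppose that $h=h(\Gamma)\le n$, and pick $c\in Z$. By \eqref{eq:retractions} the group $P_{V\cup\{c\}}=K(V\cup\{c\},\{c\})$ of the cone on $\Gamma$ is a retract of $G$. By Theorem \ref{thm:holes} ii), $H_h(G;\bF_p)$ is infinite-dimensional. So ii) and iii) fail, and so does iv) by Lemma \ref{lem:countable}.
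\end{proof}

\begin{remark}
For $Z=\emptyset$ we have not determined the first degree of failure for every graph. If $\Gamma^\nu$ is not chordal, our results place it between $h(\Gamma^\nu)$ and $t(\Gamma)$, both for finiteness and for goodness. It equals $h(\Gamma^\nu)$ when a shortest hole of $\Gamma^\nu$ lies in a link. The graphs of Example \ref{ex:power} are not of this kind.
\end{remark}

\appendix

\section{}\label{app}

This appendix states the known results used in the text.

\subsection{Finiteness properties}

A module is of type $\FP_n$ if it has a free resolution that is finitely generated in degrees at most $n$. A group is of type $\FP_n$ if its trivial module $\bZ$ is, and of type $\tF_n$ if it has a classifying space with finite $n$-skeleton. For $n\geq2$, type $\tF_n$ is equivalent to type $\FP_n$ together with finite presentability. Type $\tF_n$ passes to extensions, to retracts and to subgroups of finite index. See \cite{Bieri,Geoghegan}.

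\begin{theorem}[{Bieri--Eckmann, see \cite[Theorem 1.3]{Bieri}}]\label{thm:BE}
A $G$-module $M$ is of type $\FP_n$ if and only if $\varinjlim_\lambda\Ext^i_G(M,L_\lambda)=0$ for every $i\le n$ and every null system $(L_\lambda)$ of $G$-modules.
\end{theorem}

It follows that in an exact sequence $0\to M'\to M\to M''\to0$ with $M$ of type $\FP_n$ and $n\ge1$, the module $M''$ is of type $\FP_n$ if and only if $M'$ is of type $\FP_{n-1}$.

\subsection{Good groups}\label{app:good}

A group is good if it is $n$-good for all $n$. By \cite[I, \S2.6, Exercise 1]{Serre}, $G$ is $n$-good if and only if every class in $H^q(G,M)$, with $M$ finite and $1\le q\le n$, restricts to zero on some subgroup of finite index. Shapiro's lemma and d\'evissage show that this is equivalent to the vanishing of $\cH^q(G)$ for $1\le q\le n$ and all primes $p$. In particular every group is $1$-good, free groups are good, and $n$-goodness passes to subgroups of finite index.

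\begin{lemma}\label{lem:countable}
If $G$ is finitely generated and $n$-good, then $H_n(G;\bF_p)$ is finite-dimensional.
\end{lemma}

\begin{proof}
The group $H^n(\widehat G;\bF_p)$ is a countable colimit of finite groups, so it is countable. It is isomorphic to the dual of $H_n(G;\bF_p)$, and the dual of an infinite-dimensional vector space is uncountable.
\end{proof}

\subsection{Graphic arrangement groups}\label{app:graphic}

Order $V$, and let $\PB(V)$ be the pure braid group with strands indexed by $V$. It has Artin generators $A_{uv}=A_{vu}$, subject to relations that depend only on the relative order of the indices. The kernel of the deletion of the strand $v$ is free on the elements $A_{uv}$ with $u\ne v$ \cite{Birman}. By van Kampen's theorem, $P_\Gamma$ is the quotient of $\PB(V)$ by the normal closure of the $A_{uv}$ for which $uv$ is not an edge \cite[\S4]{CF}.

For $U\subseteq V$ the \emph{deletion map} $d_U\colon P_V\to P_U$ fixes $A_{uv}$ if $u,v\in U$, and kills it otherwise. It has a section $i_U$, given by $A_{uv}\mapsto A_{uv}$. The endomorphisms $r_U=i_Ud_U$ satisfy
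\begin{equation}\label{eq:retractions}
r_Ur_W=r_{U\cap W},
\end{equation}
as one checks on generators. A family $(g_\sigma)$, with $g_\sigma\in\PB(\sigma)$ for each clique $\sigma$, is \emph{compatible} if $d_\tau g_\sigma=g_\tau$ whenever $\tau\subseteq\sigma$.

\begin{theorem}[Koberda--Suciu \cite{KS}]\label{thm:limit}
The map $g\mapsto(d_\sigma g)_\sigma$ is an isomorphism from $P_\Gamma$ to the group of compatible families.
\end{theorem}

\begin{proof}
Suppose that $g\neq1$ lies in the kernel. Let $U$ be minimal with $d_Ug\ne1$. It is not a clique, so it contains distinct non-adjacent vertices $a$ and $b$. Let $\alpha$ and $\beta$ be the commuting idempotents $r_{U\setminus\{a\}}$ and $r_{U\setminus\{b\}}$ of $\PB(U)$. Lift $d_Ug$ to $x\in\PB(U)$, and put
$$
y=x\,\alpha(x)^{-1},\qquad z=y\,\beta(y)^{-1}.
$$
By the minimality of $U$, the element $z$ is again a lift of $d_Ug$. Moreover $\alpha(z)=\beta(z)=1$. The kernel of $\alpha$ is free on the $A_{au}$, and $\beta$ kills $A_{ab}$ and fixes the other members of this basis. So $z$ lies in the normal closure of $A_{ab}$. Thus $d_Ug=1$, a contradiction.

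Now let $(g_\sigma)$ be compatible, and list the cliques in order of non-decreasing size. Suppose that $g\in P_\Gamma$ satisfies $d_\tau g=g_\tau$ for all cliques $\tau$ preceding $\sigma$. The element $c=(d_\sigma g)^{-1}g_\sigma$ is killed by deletion to any proper subset of $\sigma$. No earlier clique contains $\sigma$, so by \eqref{eq:retractions} the element $g\,i_\sigma(c)$ has the prescribed images on $\sigma$ and on all earlier cliques. Surjectivity follows by induction.
\end{proof}

\end{document}
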